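# The Tietze problem for absolutely continuous functions in the plane and the AC(σ(T)) conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashton and Doust asked whether an absolutely continuous function on a compact plane set always extends to an absolutely continuous function on a larger set. They also conjectured that every $AC(\sigma)$ operator $T$ is an $AC(\sigma(T))$ operator. We show that both statements fail, already for a $C^\infty$ arc. In contrast, functions of bounded variation always extend. We prove both statements for a large class of sets, including discs, Lipschitz domains, sets of length zero and the graph of the Cantor function. On reflexive spaces we obtain a $BV$ calculus on every neighbourhood of the spectrum.

## 1. Introduction

For a list $S=[z_0,\dots,z_n]$ in $\mathbb C$ and a line $\ell$, count the components of the set of times at which the polygonal path through $S$ lies on $\ell$. Let $\operatorname{vf}(S)$ be the maximum of this count over all $\ell$. For $f:E\to\mathbb C$, put
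$$\operatorname{var}(f,E)=\sup_{S\subseteq E}\frac{\sum_j|f(z_j)-f(z_{j-1})|}{\operatorname{vf}(S)},\qquad \|f\|_E=\sup_E|f|+\operatorname{var}(f,E).$$
The functions of finite norm form a Banach algebra $BV(E)$. For compact $\sigma$, the algebra $AC(\sigma)$ is the closure in $BV(\sigma)$ of the polynomials in $x=\operatorname{Re}z$ and $y=\operatorname{Im}z$ [1, 5].

An *$AC(\tau)$ calculus* for a Banach space operator $T\in B(X)$ is a bounded unital homomorphism $\Psi:AC(\tau)\to B(X)$ with $\Psi(z)=T$. If one exists, $T$ is an *$AC(\tau)$ operator*, and $\sigma(T)\subseteq\tau$. The calculus is *weakly compact* if $f\mapsto\Psi(f)\xi$ is weakly compact for each $\xi\in X$. This is automatic for reflexive $X$.

Ashton and Doust [3] left three problems open.

1. **The Tietze problem.** For compact $\sigma\subseteq\tau$, does every $f\in AC(\sigma)$ extend to an element of $AC(\tau)$?
2. **The $AC(\sigma(T))$ conjecture.** Is every $AC(\tau)$ operator $T$ an $AC(\sigma(T))$ operator?
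3. Does every weakly compact $AC(\tau)$ calculus extend to $BV(\tau)$?

**Previous results.** Problems 1 and 2 have positive answers for subsets of a line, and Problem 1 also for the boundary of a square [1, 3]. Problem 3 is classical for intervals. The strongest results I know are those of Doust and Stoneham [6]. They prove extension for sets built from finitely many polygonal regions and convex curves, with restrictions on how the curves meet, and apply this to Problem 2. They record both problems as open, and name the closed disc and the graph of the Cantor function as unresolved cases of Problem 1.

**New results.** The first two theorems settle Problems 1 and 2.

**Theorem A.** There is a $C^\infty$ function $\varphi:[0,1]\to[0,1]$, with graph $\Gamma$, such that some $g\in AC(\Gamma)$ has no extension in $AC([0,1]^2)$.

**Theorem B.** There is an $AC([0,1]^2)$ operator $T$ on $C[0,1]\oplus L^1[0,1]$ with $\sigma(T)=\Gamma$ which is not an $AC(\Gamma)$ operator. In fact, no estimate $\|q(T)\|\le C\|q\|_\Gamma$ holds for all polynomials $q$ in $z$.

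**Theorem C.** For any nonempty $E\subseteq\mathbb C$, every real $f\in BV(E)$ extends to $\mathbb C$ with the same norm. A complex $f$ extends with at most twice the norm.

Below, *smooth* means $C^\infty$ on the plane. Let $\sigma^\delta$ be the closed $\delta$-neighbourhood of $\sigma$, and put $\|p\|_{\sigma+}=\inf_{\delta>0}\|p\|_{\sigma^\delta}$. Call $\sigma$ *stable* if there is a constant $C$ with $\|p\|_{\sigma+}\le C\|p\|_\sigma$ for all smooth $p$.

**Theorem D.**

(i) Every $AC(\tau)$ calculus for $T$ satisfies $\|\Psi(p)\|\le2\|\Psi\|\,\|p\|_{\sigma(T)+}$ for smooth $p$.

(ii) A compact set $\sigma$ is stable if and only if every calculus of every operator with spectrum $\sigma$ is bounded for $\|\cdot\|_\sigma$ on smooth functions. In that case all these operators are $AC(\sigma)$ operators.

(iii) If $\sigma$ is stable, Problem 1 has a positive answer for $\sigma$, with a norm bound independent of $\tau$.

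By a *convex curve* we mean the boundary of a compact convex set.

**Theorem E.** A compact set $\sigma$ is stable in each of the following cases.

(a) $\partial\sigma$ is covered by finitely many convex curves and countably many Borel sets, each of the latter having null projections in two different directions.

(b) $\sigma$ is the closure of a bounded Lipschitz domain.

(c) $\sigma$ is the graph of the Cantor function.

This removes the restrictions in [6] on how curves meet and settles both cases named there. Case (a) includes all sets of length zero, so the conjecture holds for compact operators.

**Theorem F.** Let $\Psi$ be a weakly compact $AC(\tau)$ calculus for $T$. Let $\sigma$ be a compact neighbourhood of $\sigma(T)$, or let $\sigma=\tau$ be convex with nonempty interior. Then there is a unital homomorphism $BV(\sigma)\to B(X)$, of norm at most $2\|\Psi\|$, which agrees with $\Psi$ on polynomials in $x,y$.

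Theorem F answers Problem 3 only in part. I also do not decide whether a counterexample to Problem 2 can act on a reflexive space.

**Method.** Lemma 2(i) resembles the spoke estimate of Ashton and Doust [2, §4]. By counting crossings with lines, they compare the $BV$ norm on a union of $N$ rays with the sum of the variations along the rays. Their constant grows with $N$. We find families of segments for which the sum of the variations is controlled *independently of the number of segments*. In the limit this controls a derivative on a Cantor set of positive length.

## 2. Weighted graphs

We use the following standard facts [5].

- Variation is invariant under invertible affine maps.
- $\operatorname{var}(fg)\le\|f\|_\infty\operatorname{var}(g)+\|g\|_\infty\operatorname{var}(f)$.
- If $A$ is a real affine function, $\operatorname{var}(h\circ A,E)$ is at most the classical variation of $h$ on any interval containing $A(E)$. If $h$ is absolutely continuous, then $h\circ A\in AC(\sigma)$.

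A *graph in $E$* is a finite family $\mathcal G$ of edges $e=(a_e,b_e)\in E^2$ with weights $w_e\ge0$. A line *separates* $e$ if $a_e$ and $b_e$ lie strictly on opposite sides of it. Let $\operatorname{cr}(\mathcal G)$ be the largest total weight separated by one line. By perturbation, it suffices to consider lines missing any given finite set. Write $\mathcal G(f)=\sum_e w_e|f(a_e)-f(b_e)|$.

**Lemma 1.** $\operatorname{var}(f,E)=\sup\{\mathcal G(f):\mathcal G\text{ a graph in }E,\ \operatorname{cr}(\mathcal G)\le1\}$.

*Proof.* The consecutive pairs of a list $S$, with weights $1/\operatorname{vf}(S)$, form a graph with $\operatorname{cr}\le1$. This gives "$\le$".

Conversely, let $\mathcal G$ have $m$ edges and $\operatorname{cr}(\mathcal G)\le1$. Form a list $S_n$ which makes $k_e=\lfloor nw_e\rfloor$ round trips along each edge in turn. Given a line $\ell$, take two very close parallels, one on each side. Let $c_e\in\{0,1,2\}$ be the number of them that separate $e$.

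The round trips along $e$ contribute at most $c_ek_e+1$ components on $\ell$. Each connecting segment contributes at most one. Hence $\operatorname{vf}(S_n)\le2n+2m$, and
$$\operatorname{var}(f,E)\ge\frac{2\sum_e k_e|f(a_e)-f(b_e)|}{2n+2m}\longrightarrow\mathcal G(f).\qquad\blacksquare$$

If $\mathcal G$ lies in an $a\times b$ rectangle and $\operatorname{cr}(\mathcal G)\le1$, integration over the lines parallel to the sides gives
$$\sum_e w_e|a_e-b_e|\le a+b.\tag{1}$$
Thus $C^1$ convergence on a rectangle implies $BV$ convergence there, and smooth functions belong to every $AC(\sigma)$. Compactly supported smooth functions belong to $BV(\mathbb C)$: clip the edges to a square containing the support and use (1).

## 3. The counterexamples

### 3.1. One block

Construct a Cantor set $K\subset[0,1]$ as follows. At step $n\ge1$, remove a central open gap of length $4^{-n}$ from each of the $2^{n-1}$ remaining intervals. This leaves $2^n$ intervals *of generation $n$*, and $|K|=1/2$.

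Fix an even integer $N\ge2$ and put $a_n=(4N)^{-n^2}$. Then $\sum_{j\ge0}2^ja_{n+j}\le2a_n$, and the intervals
$$\Lambda_n=[a_n/N,\ 2\cdot4^na_n]\qquad(n\ge1)$$
are pairwise disjoint.

Fix a $C^\infty$ bump function which is positive exactly on $(0,1)$ and zero elsewhere. Define $\psi$ on $[0,1]$ by $\psi(0)=0$, where $\psi'=0$ on $K$, and on each gap removed at step $n$ the derivative $\psi'$ is a rescaled bump of integral $a_n$. Since $\sum_na_n4^{kn}<\infty$ for every $k$, the function $\psi$ is $C^\infty$. It is strictly increasing, and all its derivatives vanish on $K$.

Let $t(x)=\operatorname{dist}(x,2\mathbb Z)$. Put $\varphi_N=\psi\circ t$ on $[0,N]$ and $\varphi_N=0$ elsewhere, so that $\varphi_N\in C^\infty(\mathbb R)$. Write
$$\gamma_N(x)=x+i\varphi_N(x),\qquad K_N=[0,N]\cap t^{-1}(K),\qquad Q_N=[0,N]\times[0,\psi(1)].$$
Then $|K_N|=N/2$, and $\gamma_N'=1$ on $K_N$.

**Lemma 2.**

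(i) For smooth $p$,
$$\int_{K_N}|\partial_xp(\gamma_N(x))|\,dx\le2\operatorname{var}(p,Q_N).$$

(ii) If $F\in AC(Q_N)$ and $F\circ\gamma_N=t$ on $[0,N]$, then $\operatorname{var}(F,Q_N)\ge N/4$.

*Proof.* Let $\mathcal I_m$ consist of the $N2^m$ intervals, each contained in some $[j,j+1]\subseteq[0,N]$, that $t$ maps onto intervals of generation $m$. To each $I\in\mathcal I_m$ attach the box $B_I=I\times\varphi_N(I)$. Call $t(I)$ the *type* of this box.

*No line meets boxes of three different types.* Suppose that $t(I)\ne t(I')$, and let $n$ be the first generation at which these two types lie in different intervals. They are separated by a gap from step $n$, and lie in a common interval of generation $n-1$. For $(x,y)\in B_I$ and $(x',y')\in B_{I'}$, it follows that
$$4^{-n}\le|x-x'|\le N,\qquad a_n\le|y-y'|\le2a_n.$$
So the absolute slope of a line meeting both boxes lies in $\Lambda_n$, and the slope determines $n$. If a line met three types, all three pairs would split at the same generation. This is impossible, since each interval has only two children.

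(i) Let $s_I$ be the bottom side of $B_I$. Bottom sides of one type lie on a single horizontal line and have disjoint interiors. Hence a line missing all their endpoints meets at most one of each type, and at most two in total. Partition the sides into edges of weight one and apply Lemma 1. This gives
$$\sum_{I\in\mathcal I_m}\int_{s_I}|\partial_xp|\,dx\le2\operatorname{var}(p,Q_N).$$
The heights of the boxes tend to zero as $m\to\infty$, and (i) follows.

(ii) Define seminorms
$$S_m(F)=\sum_{[\alpha,\beta]\in\mathcal I_m}|F(\gamma_N(\beta))-F(\gamma_N(\alpha))|.$$
A line meets at most $2N$ boxes, so $S_m(F)\le2N\operatorname{var}(F,Q_N)$ for all $m$. For smooth $p$, part (i) gives
$$\limsup_mS_m(p)\le\int_{K_N}|(p\circ\gamma_N)'|\le2\operatorname{var}(p,Q_N).$$
The $S_m$ are uniformly bounded and polynomials are dense. Therefore $\limsup_mS_m(F)\le2\operatorname{var}(F,Q_N)$ for every $F\in AC(Q_N)$. If $F\circ\gamma_N=t$, then $S_m(F)\ge N/2$ for all $m$. ∎

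### 3.2. Proof of Theorem A

For $k\ge1$, let $N_k=4^k$ and $J_k=[2^{-k},2^{1-k}]$. Let $\lambda_k$ be the increasing affine map taking $J_k$ onto $[0,N_k]$. Set
$$\varphi=\sum_kc_k\,\varphi_{N_k}\circ\lambda_k,$$
where $c_k>0$ is so small that the $k$th term has $C^k$ norm at most $2^{-k}$. Then $\varphi$ is $C^\infty$. Put $\gamma(x)=x+i\varphi(x)$, $\Gamma=\gamma([0,1])$ and $Q=[0,1]^2$. By affine invariance, Lemma 2 applies to the part of $\Gamma$ above each $J_k$.

Define $g_k(x+iy)=1_{J_k}(x)\,t(\lambda_k(x))$. This is a continuous piecewise linear function of $x$, so $g_k\in AC(\Gamma)$.

Let $\psi_k$ be the function $\psi$ for $N=N_k$. On the part of $\Gamma$ above $J_k$ we have $t(\lambda_k(x))=\psi_k^{-1}(y/c_k)$. Hence on $\Gamma$,
$$g_k=1_{J_k}(x)\,v_k(y)$$
for a nondecreasing function $v_k:\mathbb R\to[0,1]$. The product rule gives
$$\|g_k\|_\Gamma\le4.\tag{2}$$

Consequently $g=\sum_k2^{-k}g_k$ belongs to $AC(\Gamma)$. If $F\in AC(Q)$ extended $g$, Lemma 2(ii) would give $2^k\operatorname{var}(F,Q)\ge4^k/4$ for every $k$. This is impossible. ∎

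### 3.3. Proof of Theorem B

Let $w=\sum_k2^{-k}\,1_{K_{N_k}}\circ\lambda_k$. By Lemma 2(i), every smooth $p$ satisfies
$$\int_0^1w\,|(\partial_xp)\circ\gamma|\le2\operatorname{var}(p,Q).$$
On $X=C[0,1]\oplus_1L^1[0,1]$, define
$$\Psi(p)(u,v)=\big((p\circ\gamma)u,\ (p\circ\gamma)v+w\,((\partial_xp)\circ\gamma)\,u\big).$$
By the Leibniz rule, $\Psi$ is a unital homomorphism, and $\|\Psi(p)\|\le2\|p\|_Q$. So it extends to an $AC(Q)$ calculus for
$$T(u,v)=(\gamma u,\ \gamma v+wu).$$
This operator is multiplication by $\gamma$ plus a commuting nilpotent. Hence $\sigma(T)=\Gamma$.

Suppose that $\|q(T)\|\le C\|q\|_\Gamma$ for all polynomials $q$ in $z$. Apply $q(T)$ to $(1,0)$. Since $\gamma'=1$ wherever $w\ne0$, we obtain
$$\int_0^1w\,|(q\circ\gamma)'|\le C\|q\|_\Gamma.\tag{3}$$

By Walsh's theorem [11], polynomials in $z$ are uniformly dense in the continuous functions on a Jordan arc. Also $\gamma'$ never vanishes. So for fixed $k$ there are polynomials $q_j$ with $q_j(0)=0$ and
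$$(q_j\circ\gamma)'=(q_j'\circ\gamma)\,\gamma'\longrightarrow(g_k\circ\gamma)'\quad\text{in }L^1[0,1].$$
Every function on $\Gamma$ is a function of $x$, so $\|q_j-g_k\|_\Gamma\to0$. Passing to the limit in (3) and using (2), we get $2^{-k}N_k/2\le4C$ for every $k$. This is a contradiction. ∎

## 4. Extension of functions of bounded variation

We combine McShane's extension formula [9] with linear programming duality. Weighted lines and their crossing metrics are familiar from the theory of spanning trees with low crossing number; see [7].

*Proof of Theorem C.* Let $f$ be real and put $V=\operatorname{var}(f,E)$.

First let $E$ be finite, and let $E'\supseteq E$ be finite. Choose a finite family $\mathcal L$ of lines missing $E'$ which realises every splitting of $E'$ by such lines. By Lemma 1, $V$ is the maximum of $\sum_ew_e|f(a_e)-f(b_e)|$ over weights $w\ge0$ on $E^2$ satisfying
$$\sum_{e\text{ separated by }\ell}w_e\le1\qquad(\ell\in\mathcal L).$$
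By duality there are $\mu_\ell\ge0$ with $\sum_\ell\mu_\ell=V$ and
$$|f(a)-f(b)|\le d(a,b):=\sum_{\ell\text{ separates }(a,b)}\mu_\ell\qquad(a,b\in E).\tag{4}$$

The function $d$ is a pseudometric on $E'$. Hence $F(z)=\min_{a\in E}(f(a)+d(a,z))$ extends $f$ and is $1$-Lipschitz for $d$. This remains true after truncating $F$ to $[\inf f,\sup f]$. For any graph $\mathcal G$ in $E'$,
$$\mathcal G(F)\le\sum_ew_e\,d(a_e,b_e)\le V\operatorname{cr}(\mathcal G).$$
Thus $\operatorname{var}(F,E')\le V$.

Now let $E$ be arbitrary. For each finite set $E'$ meeting $E$, consider the functions in $[\inf f,\sup f]^{\mathbb C}$ which agree with $f$ on $E\cap E'$ and have variation at most $V$ on $E'$. These form nonempty closed sets which decrease as $E'$ grows. By Tychonoff's theorem they have a common element, which is the required extension.

For complex $f$, extend the real and imaginary parts separately. ∎

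**Lemma 3.** Let $G\in BV(\mathbb C)$ be real and let $\varepsilon>0$. There are finitely many lines such that $|G(a)-G(b)|\le\varepsilon$ whenever the segment $[a,b]$ misses all of them. In particular, $G$ is continuous off a countable union of lines, and hence Lebesgue measurable.

*Proof.* Let $V=\operatorname{var}(G,\mathbb C)$. The $\varepsilon$-net theorem [8] gives $m=m(V/\varepsilon)$ with the following property. For any finite family of weighted lines of total weight at most $V$, there are $m$ lines whose union meets every segment that is met by weight more than $\varepsilon$.

By (4), each finite set $E$ therefore has $m$ lines which work for all $a,b\in E$. Let $E$ increase, and pass to a subnet along which each of the $m$ lines converges or escapes to infinity. A segment missing the limit lines eventually misses the approximating lines. ∎

## 5. Proof of Theorem D

**Lemma 4.** Let $\sigma\subseteq\tau$ be compact, let $p$ be smooth and let $\varepsilon>0$. There is a smooth $F$, equal to $p$ near $\sigma$, with $\|F\|_\tau\le2\|p\|_{\sigma+}+\varepsilon$.

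*Proof.* For small $\delta$, Theorem C extends $p|_{\sigma^\delta}$ to a function $G$ with $\|G\|_{\mathbb C}\le2\|p\|_{\sigma+}+\varepsilon/2$. Let $k_s$ be a smooth probability density supported in the disc of radius $s<\delta/2$ about $0$. Put
$$F=G*k_s+(p-p*k_s).$$
Then $F=p$ on $\sigma^{\delta/2}$. Translation invariance gives $\|G*k_s\|_{\mathbb C}\le\|G\|_{\mathbb C}$. Finally, $\|p-p*k_s\|_\tau\to0$ as $s\to0$, by $C^1$ convergence. ∎

*Proof of (i).* We first recall the standard fact [4] that
$$\Psi(h)=0\quad\text{if $h$ is smooth and vanishes near }\sigma(T).\tag{5}$$
The function $\lambda\mapsto\Psi(h)(\lambda-T)^{-1}$ is holomorphic off $\sigma(T)$, and $\lambda\mapsto\Psi(h/(\lambda-z))$ is holomorphic off $\operatorname{supp}h$. They agree where both are defined. Together they form an entire function vanishing at infinity, which proves (5).

Now apply Lemma 4 with $\sigma=\sigma(T)$. By (5), $\Psi(p)=\Psi(F)$, and (i) follows.

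*Proof of (ii).* If $\sigma=\sigma(T)$ is stable, (i) shows that $\Psi$ is bounded for $\|\cdot\|_\sigma$. By density it induces an $AC(\sigma)$ calculus.

Conversely, let $X$ be the Hausdorff completion of the smooth functions for the submultiplicative seminorm $\|\cdot\|_{\sigma+}$. Let $\Psi(p)$ be multiplication by $p$. Then $\|\Psi(p)\|=\|p\|_{\sigma+}$, so $\Psi$ defines an $AC(\tau)$ calculus for any compact neighbourhood $\tau$ of $\sigma$.

The operator $T=\Psi(z)$ has spectrum $\sigma$. Indeed, for $\lambda\notin\sigma$ some smooth function equals $(\lambda-z)^{-1}$ near $\sigma$. For $\lambda\in\sigma$, evaluation at $\lambda$ annihilates the range of $\lambda-T$. Boundedness of this $\Psi$ for $\|\cdot\|_\sigma$ is exactly stability.

*Proof of (iii).* Write a nonzero $f\in AC(\sigma)$ as $\sum_jp_j$, with polynomials satisfying $\sum_j\|p_j\|_\sigma\le2\|f\|_\sigma$. Apply Lemma 4 to each $p_j$, with small summable errors, and add the results. This gives an extension in $AC(\tau)$ of norm at most $5C\|f\|_\sigma$, where $C$ is the stability constant. ∎

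## 6. Stable sets

**Lemma 5.** Let $\pi$ be a finite positive measure on $\sigma\times\sigma$ such that every line separates a set of pairs of measure at most $1$. Then $\int|p(a)-p(b)|\,d\pi\le\operatorname{var}(p,\sigma)$ for continuous $p$.

*Proof.* Assume $\pi\ne0$. Sample $n$ independent edges from $\pi/\|\pi\|$ and give each weight $\|\pi\|/n$, obtaining a graph $\mathcal G_n$. The sets of pairs separated by lines form a class of finite VC dimension. On such a class, empirical measures converge uniformly almost surely [10]. Thus $\limsup\operatorname{cr}(\mathcal G_n)\le1$. By the law of large numbers, $\mathcal G_n(p)$ tends to the integral. Apply Lemma 1. ∎

Let $\mathbb T$ be the unit circle, and let $\partial_u$ denote the derivative in direction $u\in\mathbb T$. Call a compactly supported finite positive measure $\eta$ on $\mathbb C\times\mathbb T$ *admissible* if
$$\int_{A(z)\in J}|\partial_uA|\,d\eta(z,u)\le|J|\tag{6}$$
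for all real affine functions $A$ and all Borel sets $J\subseteq\mathbb R$. Admissibility passes to restrictions and to weak limits with supports in a fixed compact set. We say that $\eta$ lies *over* $E$ if it is carried by $E\times\mathbb T$.

**Lemma 6.** For smooth $p$,
$$\|p\|_{\sigma+}\le2\|p\|_\sigma+\sup\Big\{\int|\partial_up(z)|\,d\eta:\ \eta\text{ admissible and over }\partial\sigma\Big\}.$$

*Proof.* Choose graphs $\mathcal G_j$ in $\sigma^{1/j}$ with $\operatorname{cr}(\mathcal G_j)\le1$ and $\mathcal G_j(p)\to\inf_\delta\operatorname{var}(p,\sigma^\delta)$. Fix $r>0$ and divide the edges into three classes.

*Edges of length at least $r$.* By (1), their total weight is bounded in $j$. Along a subsequence they converge weakly to a measure on $\sigma\times\sigma$. Separation is an open condition, so Lemma 5 applies to the limit. Their limiting contribution is at most $\operatorname{var}(p,\sigma)$.

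*Shorter edges with both ends in $\sigma$.* These contribute at most $\operatorname{var}(p,\sigma)$.

*The remaining edges.* These lie within $r+1/j$ of $\partial\sigma$. Let $\eta_{j,r}$ be the weighted sum of their arc length measures, each paired with the direction of its edge. This measure is admissible, by integration of the crossing bound over the lines $A=\text{const}$. Its mass is bounded by (1). The contribution of these edges is at most $\int|\partial_up|\,d\eta_{j,r}$.

Take weak limits along subsequences as $j\to\infty$ and then $r\to0$. Since $\sup_{\sigma^\delta}|p|\to\sup_\sigma|p|$, the lemma follows. ∎

*Proof of Theorem E.* Let $\eta$ be admissible and over $\partial\sigma$. By Lemma 6, it suffices to bound $\int|\partial_up|\,d\eta$ by a fixed multiple of $\operatorname{var}(p,\sigma)$. Write $u=u_1+iu_2$.

**(a)** Suppose that a Borel set $Z$ has two null projections. By (6), almost every $u$ over $Z$ is orthogonal to two independent vectors. Hence $\eta(Z\times\mathbb T)=0$.

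A convex curve is a finite union of rotated graphs of convex Lipschitz functions. So we may assume that $\eta$ lies over the part of $\sigma$ on one such graph $y=\kappa(x)$.

Let $L$ be a piecewise linear interpolant of $\kappa$. Above a linearity interval $I$, the values of the affine function $y-L(x)$ on the graph lie in an interval of length at most $\int_I|\kappa'-L'|$. Summing (6) over these intervals, and then using (6) with $A=x$, we get
$$\int|u_2-L'(x)u_1|\,d\eta\le\|\kappa'-L'\|_1,\qquad\int|\kappa'(x)-L'(x)|\,|u_1|\,d\eta\le\|\kappa'-L'\|_1.$$
Here one-sided derivatives are used at corners. Refining the interpolant shows that $u_2=\kappa'(x)u_1$ almost everywhere.

Put $P(x)=p(x+i\kappa(x))$ and $B=\{x:x+i\kappa(x)\in\sigma\}$. Then
$$\int|\partial_up|\,d\eta=\int|P'(x)|\,|u_1|\,d\eta\le\int_B|P'|.$$
The function obtained from $P|_B$ by linear interpolation across the gaps of $B$ has derivative $P'$ almost everywhere on $B$. So the last integral is at most the classical variation of $P|_B$. A polygonal path inscribed in order in a convex graph has $\operatorname{cr}\le2$, so this variation is at most $2\operatorname{var}(p,\sigma)$.

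**(b)** The boundary is a finite union of compact sets $E$, each of which is moved into $\operatorname{int}\sigma$ by arbitrarily small translations. Assume that $\eta$ lies over one such $E$. Choose a smooth probability density $k$, supported close to $0$, with $E+\operatorname{supp}k\subset\operatorname{int}\sigma$. Let $\eta'$ be the convolution of $\eta$ with $k$ in the variable $z$.

For small $s>0$, let $\pi_s$ be the image of $s^{-1}\eta'$ under $(z,u)\mapsto(z,z+su)$. For a unit vector $n$, let $k_n$ be the marginal density of $k$ in direction $n$. These marginals are uniformly Lipschitz. By (6), the $\pi_s$-mass separated by the line $z\cdot n=c$ is therefore at most
$$\int|u\cdot n|\,k_n(c-z\cdot n)\,d\eta+O(s)\le1+O(s),$$
uniformly in $n$ and $c$. Lemma 5, with $s\to0$, gives $\int|\partial_up|\,d\eta'\le\operatorname{var}(p,\sigma)$. Now let the support of $k$ shrink to $0$.

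**(c)** Let $\chi$ be the Cantor function. Split its graph into the union $H$ of the open horizontal segments and the part $Z$ above the Cantor set. By (6), almost everywhere we have $u=\pm1$ over $H$ and $u=\pm i$ over $Z$.

*The part over $H$.* Restrict $s^{-1}\eta$ to the points $z\in H$ with $z+s\in\sigma$, and take its image under $(z,u)\mapsto(z,z+s)$. A line $A=0$ separates such a pair only if $A(z)$ lies in a fixed open interval of length $s|\partial_xA|$. So (6) shows that Lemma 5 applies. Letting $s\to0$ bounds the integral over $H$ by $\operatorname{var}(p,\sigma)$.

*The part over $Z$ vanishes.* Let $m$ be the measure on $Z$ whose $y$-marginal is Lebesgue measure on $[0,1]$. By (6), the $z$-marginal of $\eta$ on $Z$ is $\rho(y)\,dm$ with $0\le\rho\le1$, and
$$\int_{y-bx\in J}\rho\,dm\le|J|\qquad\text{for all $b\in\mathbb R$ and all intervals }J.$$
This condition on $\rho$ is preserved by the maps $(x,y)\mapsto(3^kx+\alpha,\,2^ky+\beta)$ which enlarge a basic piece of $Z$ to all of $Z$. Suppose that $\rho\ne0$. Enlarging around a Lebesgue point of $\rho$ gives a constant $c>0$ such that
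$$c\,m\{y-x\in J\}\le|J|\qquad\text{for all intervals }J.\tag{7}$$

Put $h(x)=\chi(x)-x$. An *upcrossing* of an open interval $J$ is an interval $(x_1,x_2)$ which $h$ maps into $J$, with $h(x_1)=\inf J$ and $h(x_2)=\sup J$. Distinct upcrossings are disjoint, and $\chi$ increases by at least $|J|$ on each. By (7), no $J$ has more than $1/c$ upcrossings.

The interval $(0,1/6)$ has an upcrossing. Suppose that some $J$ has $M\ge1$ of them. Since $h$ decreases on gaps, an upcrossing contains a point of the Cantor set. It therefore contains a basic interval $I$ of length $3^{1-k}$ with $k\ge2$. Up to an additive constant, the values of $h$ at the endpoints and trisection points of $I$ are, in order,
$$0,\qquad2^{-k}-3^{-k},\qquad2^{-k}-2\cdot3^{-k},\qquad2^{1-k}-3^{1-k}.$$
Let $J'\subset J$ be the image under $h$ of the open middle third of $I$. Then $J'$ has two upcrossings inside $I$, and one inside each of the other $M-1$ upcrossings of $J$. So the number of upcrossings is unbounded, a contradiction. Hence $\rho=0$. ∎

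## 7. Proof of Theorem F

The next lemma uses the classical argument for convergence of monotone families of projections.

**Lemma 7.** Let $\Psi$ be weakly compact, and let $L_1,\dots,L_m$ be real affine functions. Let $F_n$ be smooth and bounded in $BV(\tau)$. Suppose that $F_n$ vanishes off $\bigcup_i\{-a_n\le L_i\le-b_n\}$, where $0<b_n<a_n\to0$. Then $\Psi(F_n)\to0$ strongly.

*Proof.* By passing to subsequences, we may assume that $a_{n+1}<b_n$. Choose smooth nondecreasing functions $\theta_n$, equal to $0$ on $(-\infty,-b_{n-1}]$ and to $1$ on $[-a_n,\infty)$. Fix $i$ and put $S_n=\Psi(\theta_n\circ L_i)$. Then $\|S_n\|\le2\|\Psi\|$, and $S_nS_l=S_lS_n=S_l$ for $l>n$.

Given $\xi\in X$, let $\zeta$ be a weak cluster point of $(S_l\xi)$. Then $S_n\zeta=\zeta$ for all $n$. By Mazur's theorem, $\zeta$ is approximated in norm by convex combinations $\zeta'$ of the $S_l\xi$. For large $n$ we have $S_n\zeta'=S_n\xi$. Hence $S_n\xi\to\zeta$.

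Put $P_n=\prod_i\big(1-(\theta_n-\theta_{n+1})\circ L_i\big)$. It follows that $\Psi(P_n)\to I$ strongly. Since $F_nP_n=0$, we get $\Psi(F_n)=\Psi(F_n)(I-\Psi(P_n))\to0$ strongly. ∎

*Proof of Theorem F.* In the convex case, translate so that $0\in\operatorname{int}\tau$. For $0<s\le1/2$, let $k_s$ be a smooth probability density supported in $U_s=[s^2,2s^2]\times[s^3,2s^3]$. For $G\in BV(\mathbb C)$, put
$$G_s(z)=\int G((1-s)z+u)\,k_s(u)\,du.$$
Then $G_s$ is smooth, and $\|G_s\|_{\mathbb C}\le\|G\|_{\mathbb C}$ by affine invariance. Fix an ultrafilter on $(0,1/2]$ converging to $0$. By weak compactness, the weak operator limit $\Phi(G)=\lim_s\Psi(G_s)$ exists along it. The map $\Phi$ is linear and unital, with $\|\Phi\|\le\|\Psi\|$.

*Smooth factors.* Let $F\in BV(\mathbb C)$ be smooth. Then $\|(FG)_s-FG_s\|_\tau\to0$, because $F((1-s)z+u)\to F(z)$ locally in $C^1$, uniformly for $u\in U_s$. Therefore
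$$\Phi(FG)=\Psi(F)\Phi(G)=\Phi(G)\Psi(F).\tag{8}$$

*Multiplicativity.* Let $G,H$ be real and of norm at most $1$. By (8), for each fixed $s$,
$$\Delta:=\Phi(GH)-\Phi(G)\Phi(H)=\lim_t\Phi\big((G-G_s)(H-H_t)\big).\tag{9}$$
Fix $\varepsilon>0$, and take lines $L_i=0$ as in Lemma 3 which work for both $G$ and $H$. We have
$$L_i((1-s)z+u)=(1-s)L_i(z)+c_i(s,u),\qquad c_i(s,u)=sL_i(0)+L_i(u)-L_i(0).$$
By the choice of $U_s$, the term $c_i$ has a fixed nonzero sign for all small $s$ and all $u\in U_s$. Replacing $L_i$ by $-L_i$ if necessary, we may assume that $0<c_i(s,u)\le Ms$ for a constant $M$.

Let $\Sigma_s=\bigcup_i\{-2Ms\le L_i\le0\}$. For $z\notin\Sigma_s$, the segment from $z$ to $(1-s)z+u$ misses all the lines. Thus, for $t\le s$, both $|G-G_s|$ and $|H-H_t|$ are at most $\varepsilon$ off $\Sigma_s$.

Let $A$ and $B$ be the truncations of $G-G_s$ and $H-H_t$ to $[-\varepsilon,\varepsilon]$. Then
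$$(G-G_s)(H-H_t)=AB+R,\qquad\|AB\|_{\mathbb C}\le\varepsilon^2+4\varepsilon,\qquad\|R\|_{\mathbb C}\le8,$$
and $R$ vanishes off $\Sigma_s$. For $r\le s$, the smooth function $R_r$ vanishes off $\bigcup_i\{-6Ms\le L_i\le-b(r)\}$, where $b(r)=\min_{i}\min_{u\in U_r}c_i(r,u)>0$.

By Lemma 7, $\sup_{t,r\le s}\|\Psi(R_r)\xi\|\to0$ as $s\to0$, for each $\xi\in X$. Since the norm is weakly lower semicontinuous, (9) gives $\|\Delta\|\le\|\Psi\|(\varepsilon^2+4\varepsilon)$. Hence $\Delta=0$.

*Passage to $BV(\sigma)$.* Suppose that $G$ vanishes on $\sigma$, and let $s$ be small. If $\sigma$ is a neighbourhood of $\sigma(T)$, then $G_s$ vanishes near $\sigma(T)$, so $\Psi(G_s)=0$ by (5). In the convex case, $(1-s)\tau+U_s\subseteq\tau$, so $G_s$ vanishes on $\tau$. In both cases $\Phi(G)=0$.

By Theorem C, $\Phi$ therefore induces a unital homomorphism on all of $BV(\sigma)$, of norm at most $2\|\Psi\|$. It agrees with $\Psi$ on polynomials, by (8) with $G=1$ and $F$ a polynomial cut off outside a large disc. ∎
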